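\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,float}
\usepackage[colorlinks]{hyperref}
\providecommand{\keywords}[1]{\textbf{\textit{Keywords:}} #1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}

\title{A symmetric chain decomposition of $L(6,n)$ by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wen recently proved that Young's lattice $L(6,n)$ has a symmetric chain
decomposition, using $91$ chain families and a computer verification. We give a
self-contained proof that needs no computer. The lattice is cut into three
regions by linear inequalities. Each region is then decomposed with two tools:
peeling the perimeters of a rectangle, and a lemma about two stacked copies of
a subset of $L(4,N)$.
\end{abstract}

\keywords{Young's lattice, poset, symmetric chain decomposition}

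\section{Introduction}

Young's lattice $L(m,n)$ consists of the integer vectors
$0\le v_1\le\dots\le v_m\le n$. They are compared entry by entry, and the rank
of a vector is the sum of its entries. A chain is \emph{saturated} if its ranks
are consecutive, and \emph{symmetric} if its lowest and highest ranks add up to
$mn$. A \emph{symmetric chain decomposition} (SCD) partitions the poset into
chains with both properties.

Whether every $L(m,n)$ has an SCD is a question of Stanley \cite{Stanley}; see
\cite{HRTW} for recent work around it. Lindstr\"om \cite{Lind} treated $m=3$
and West \cite{West} treated $m=4$. Wen settled $m=5$ \cite{Wen24} and $m=6$
\cite{Wen26} with computer proofs. For $m=6$ he reduces the correctness of $91$
chain families to a rational identity with $2324$ terms. We prove the result of
\cite{Wen26} with a different explicit decomposition.

\begin{theorem}\label{main}
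For all $n\ge0$, the lattice $L(6,n)$ has a symmetric chain decomposition.
\end{theorem}

Several ideas are borrowed, although we prove everything that we use. The spread
of a vector is due to O'Hara \cite{Kathy}, and the chains $[s,h;b]$ below are
Dhand's transversal chains \cite{Dhand}. Subtracting a vector of middle rank is
the projection method of David, Spink and Tiba \cite{DST}. Our largest debt is to
Wen's decomposition of $L(5,n)$ \cite{Wen24}. The perimeters of
Lemma~\ref{ladder} appear there. Our three regions are modelled on his families
$C_1$--$C_2$, $C_3$--$C_6$ and $C_7$--$C_9$, and the chains \eqref{chains} are
adapted from the last group. The main additional ingredient for $m=6$ is
Lemma~\ref{layers}, which we use twice.

\section{Chain Families}

Record an element of $L(m,n)$ by its gaps
\[
a=(a_0,\dots,a_m)=(n-v_m,\ v_m-v_{m-1},\ \dots,\ v_2-v_1,\ v_1).
\]
These are the nonnegative integer vectors with sum $|a|=n$. A cover
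$a\lessdot a'$ is a \emph{move at site $j$}: one unit passes from $a_j$ to
$a_{j+1}$. We use the centered rank $\omega(a)=\sum_i(i-m/2)a_i$, so a chain is
symmetric when its ends have opposite $\omega$. The reversal $a\mapsto a^*$ of
the entries reverses the order and negates $\omega$.

From now on $m$ is even. Call $a$ \emph{reduced} if $a_0a_2\cdots a_m=0$. Every
vector is uniquely a reduced vector plus a nonnegative multiple of
$(1,0,1,\dots,0,1)$, and adding this vector preserves moves and $\omega$. So it
suffices to decompose the reduced vectors with $m=6$ and a given sum $n$.

\subsection*{Ladders}

\begin{lemma}\label{ladder}
Let $F_0,\dots,F_C$ be disjoint chains
$F_\ell(0)\lessdot\dots\lessdot F_\ell(H)$ with
$\omega(F_\ell(h))=\ell+h-(C+H)/2$. Suppose that
$F_\ell(h)\lessdot F_{\ell+1}(h)$ whenever
\[
h\le \ell\qquad\text{or}\qquad H-h\le C-\ell-1 .
\]
Then their union has an SCD that uses no other steps between different $F_\ell$.
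\end{lemma}

\begin{proof}
Partition the index pairs $(\ell,h)$ into the perimeters of the rectangles
$[r,C-r]\times[r,H-r]$. The first condition supplies the steps along the side
$h=r$, and the second those along $h=H-r$. One route from the lowest corner to
the highest is a symmetric chain. The rest of the perimeter is empty or is
another one.
\end{proof}

We call such a family a \emph{ladder}. In particular, the product of a chain and
a poset with an SCD has an SCD.

\subsection*{Inserting a pair}

The \emph{spread} $w(b)$ is the largest sum of two adjacent entries of $b$.
Entries outside the index range count as $0$. Given $b=(b_0,\dots,b_{m-2})$ and
$s\ge w(b)$, consider the vectors
\[
(b_0,\dots,b_{i-1},\ \theta,\ s-\theta,\ b_i,\dots,b_{m-2}),\qquad
0\le i\le m-1,\quad b_i\le\theta\le s-b_{i-1}.
\]
Such a vector has \emph{position} $i$ and \emph{height}
$h=(i+1)s-2(b_0+\dots+b_{i-1})-\theta$. Lowering $\theta$ is a move at site $i$.
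The last vector at position $i$ is also the first at position $i+1$, and both
descriptions give it the height
\[
\eta_i(b,s)=(i+1)s-2(b_0+\dots+b_{i-1})-b_i .
\]
So these vectors form a saturated chain, which we write as $[s,h;b]$ with
$0\le h\le P=ms-2|b|$. For any height $h$ we put $h^*=P-h$. Directly from the
definition,
\begin{equation}\label{basic}
\begin{gathered}
\omega([s,h;b])=\omega(b)+h-P/2,\qquad [s,h;b]^*=[s,h^*;b^*],\\
[s,h;b]_0=\max(s-h,b_0).
\end{gathered}
\end{equation}
The vector $[s,h;b]$ has spread $s$. It is reduced exactly when $b$ is, because
the inserted entry of even index is at least an entry of $b$ of even index.

\begin{lemma}\label{lift}
Let $b'$ arise from $b$ by a move at site $j$, and let $w(b),w(b')\le s$.
\begin{enumerate}
\item[(a)] If $h\le\eta_j(b,s)$, then $[s,h;b']$ arises from $[s,h;b]$ by a move
at site $j+2$.
\item[(b)] We have $\eta_0(b,s)=s-b_0$ and
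$\eta_i(b,s)-\eta_{i-1}(b,s)=s-b_{i-1}-b_i\ge0$.
\item[(c)] If $b=[s',k;c]$ and $b'=[s',k+1;c]$, then
$\eta_j(b,s)=k+(j+1)(s-s')$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) we may take the position $i$ to be at most $j$. The same $(i,\theta)$ is
then allowed for $b'$ and has the same height. Parts (b) and (c) follow by
substitution.
\end{proof}

\begin{lemma}\label{delete}
Deleting the leftmost adjacent pair of sum $s=w(a)$ writes $a$ as $[s,h;b]$.
If $w(b)<s$, every $h$ occurs in this way. If $b=[s,k;c]$ with $w(c)<s$, exactly
the heights $h\le k$ occur, and
\[
[s,h;[s,k;c]]=[s,k;[s,h;c]].
\]
\end{lemma}

\begin{proof}
If $a_i+a_{i+1}=s$, then $a_{i-1}\le a_{i+1}$ and $a_{i+2}\le a_i$. This gives
$w(b)\le s$ and $a=[s,h;b]$. Conversely, in $[s,h;b]$ a pair of sum $s$ overlaps
the inserted pair only when the vector has two positions, and deleting either
pair gives the same $(h,b)$. So $(h,b)$ is recovered unless a pair of $b$ with
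sum $s$ lies wholly to the left of the inserted pair.

This cannot happen if $w(b)<s$. If $b=[s,k;c]$ has position $j$, then
$\eta_j(b,s)=\eta_{j+1}(b,s)=k$, so it happens exactly when $h>k$. For $h\le k$,
both sides of the last identity are obtained by inserting into $c$ the pair of
height $h$ and, to its right, the pair of height $k$.
\end{proof}

\begin{lemma}\label{two}
Let $w(c)\le s'\le s$. Consider the vectors $[s,h;[s',k;c]]$, with the
restriction $h\le k$ if $s=s'$. Those with $\min(h,h^*,k,k^*)=r$ split into at
most two saturated chains, symmetric about $\omega(c)$. Each begins with
$h,k\le r+1$ and ends with $h^*,k^*\le r+1$. As paths in the $(h,k)$-plane,
these chains depend on $c$ only through $|c|$.
\end{lemma}

\begin{proof}
Raising $h$ is always a move. By Lemma~\ref{lift}, raising $k$ is a move when
$h\le k$. By reversal it is also a move when $h^*\le k^*-1$. If $s>s'$, use the
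perimeters of Lemma~\ref{ladder}. If $s=s'$, use the hook
$(r,r)\to(r,P-r)\to(P-r,P-r)$.
\end{proof}

\subsection*{Three regions}

We now apply Lemma~\ref{delete} for $m=2,4,6$ in turn. The reduced vectors with
$m=2$ and sum $f$ are $[f,y]:=[f,y;(0)]$ for $0\le y\le2f$. Those with $m=4$
and sum $N$ fall into \emph{sheets} $R_e$, where $e=2w(b)-N\ge0$. With
$N=2f+e$, the sheet $R_e$ consists of the distinct vectors
\[
b=[f+e,x;[f,y]],\qquad 0\le x\le 2f+4e,\quad 0\le y\le2f,
\]
subject to $x\le y$ if $e=0$. Reversal acts by $(x,y)\mapsto(x^*,y^*)$ if $e>0$
and by $(x,y)\mapsto(y^*,x^*)$ if $e=0$. By Lemma~\ref{two}, every sheet has an
SCD.

Finally, a reduced vector with $m=6$ is
\[
a=[f+e+d,\ h;\ [f+e,x;[f,y]]],\qquad n=3f+2e+d,\quad d,e,f\ge0 .
\]
Let $Q$ be the set of vectors with given $(d,e,f)$. If $d>0$, then $(x,y)$ ranges
over $R_e$ and $h$ over $[0,2f+4e+6d]$. If $d=0<e$, the same holds subject to
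$h\le x$. Write $h_\circ=\min(h,h^*)$, and similarly for $x$ and $y$. Put
\[
Q_u=\{a\in Q:\ h_\circ\ge e+2u,\ \ x_\circ\ge e+u,\ \ y_\circ\ge u\}.
\]
By \eqref{basic},
\[
\max(a_0,a_6)=\max(0,\ f+e+d-h_\circ,\ f+e-x_\circ,\ f-y_\circ).
\]
Since $n-2w(a)=f-d$ and $y_\circ\le f$, it follows that
\begin{equation}\label{core}
a\in Q_d\iff \max(a_0,a_6)\le n-2w(a).
\end{equation}
Table~\ref{regions} partitions the reduced vectors into three regions.

\begin{table}[H]
\centering
\begin{tabular}{lll}
\toprule
Region & Part of $Q$ & Decomposed by\\
\midrule
rim & $Q\setminus Q_0$ & ladders\\
shells & $Q_u\setminus Q_{u+1}$, $\ 0\le u<d$ & Lemma~\ref{layers}\\
core & $Q_d$ & ladders and Lemma~\ref{layers}\\
\bottomrule
\end{tabular}
\caption{The three regions.}\label{regions}
\end{table}

\section{From Zigzags to Chains}

In this section $m=4$. Fix $0\le K\le N$ with $K\equiv N\pmod2$. Let $D$ be one
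of the following two sets:
\begin{itemize}
\item the \emph{full} set, which is the union of the sheets $R_e$ with $e\le K$;
\item the \emph{trimmed} set, which consists of those $b$ in the full set with
$b_0,b_4\le W$, where $W=(N-K)/2$.
\end{itemize}
By \eqref{basic}, $D\cap R_e$ is given by $x_\circ\ge\alpha$ and
$y_\circ\ge\beta$. Here $(\alpha,\beta)$ is $(0,0)$ in the full case and
$(f+e-W,\,f-W)$ in the trimmed case. Put $\bar x=x-\alpha$ and $\bar y=y-\beta$.
Then $D\cap R_e$ is a rectangle $[0,A]\times[0,B]$, cut down to
$\bar x\le\bar y$ if $e=0$. We have
\[
\omega=\bar x+\bar y-(A+B)/2,\qquad A-B=2\eps_e,
\]
where $\eps_e=2e$ in the full case and $\eps_e=e$ in the trimmed case. The numbers
$\eps_e$ increase with $e$ and all have the same parity.

The \emph{lower edge} of $D$ consists of the points with $\bar x=0$ or
$\bar y=0$. The \emph{upper edge} consists of those with $\bar x=A$ or
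$\bar y=B$. All other points are \emph{interior}. \emph{Lane} $g$ of a sheet is
the set of its points in $D$ with $\bar x-\bar y=g$.

Consecutive points of a lane differ by two moves. The next lemma chooses the
intermediate points consistently. They may lie in another sheet.

\begin{lemma}\label{zigzag}
Fix a sheet index $e_0\le K$ and put $\eps=\eps_{e_0}$. The points of $D$ with
$e\le e_0$ and $\omega\le1-\eps$ split into chains
$z_0\lessdot z_1\lessdot\cdots$ with these properties:
\begin{itemize}
\item $z_k$ is on the lower edge exactly when $k\le1$;
\item if $z_{k+2}$ exists, it is the point after $z_k$ in its lane;
\item $z_{k+2}$ exists whenever $\omega(z_k)\le-1-\eps$.
\end{itemize}
\end{lemma}

\begin{proof}
If $b$ is reduced and $b_2,b_4>0$, then $b_0=0$ and
$e\ge b_1+b_2-b_3-b_4$. Hence $\omega(b)+e\ge b_2+b_4\ge2$. Our points satisfy
$\omega+e\le1$, so they have $b_2b_4=0$. Each is therefore of the form
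\[
(p_1-U,\ U,\ p_2-V,\ V,\ 0)\qquad\text{or}\qquad
(p_1-U,\ U,\ 0,\ 2p_2-V,\ V-p_2),
\]
with unique $p_1+p_2=N$, $0\le U\le p_1$ and $0\le V\le2p_2$. Raising $U$ or $V$
is a move, and $\omega=U+V-2p_1$. With $\sigma=p_2+U-V$, the spread is
$\max(p_1,\sigma,p_2)$. Deleting a pair gives the coordinates $(x,y)$ by the
first of these rules that applies:
\[
(x,y)=\begin{cases}
(U,\ V)&\text{if }w=p_1,\\
(U+2\sigma-2p_1,\ V)&\text{if }w=\sigma,\\
(V+2p_2-2p_1,\ U)&\text{if }w=p_2.
\end{cases}
\]
In each case $\min(x,y)=\min(U,V)$. Lowering both $U$ and $V$ by one keeps the
sheet and lowers both $x$ and $y$ by one.

Put $\lambda=(N+e_0)/2$, so that $e\le e_0$ means $p_1,p_2,\sigma\le\lambda$.
Group our points by $p_1$ and $\lfloor(\lambda-\sigma)/2\rfloor$. Each group lies
on a staircase along which $U$ and $V$ increase alternately. The remaining
conditions are upper and lower bounds on $U$, $V$ and $U+V$. So the group is a
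segment $z_0\lessdot z_1\lessdot\cdots$ of the staircase. This gives the second
property.

A point off the lower edge has a predecessor in its lane, and that predecessor
is in the same group. This gives the first property. If $\omega(z_k)\le-1-\eps$,
then $\bar x+\bar y\le B-1$ at $z_k$. So its lane has a next point, which is one
of our points and hence equals $z_{k+2}$.
\end{proof}

For $H\ge4$, let $S(D,H)$ be the product poset $D\times[0,H]$ with the pairs
$(b,h)$ removed for which $b$ is interior and $2\le h\le H-2$. Its centered rank
is $\omega(b)+h-H/2$. Thus two layers remain at the bottom, two remain at the
top, and there is a full column over each edge point.

\begin{lemma}\label{layers}
The poset $S(D,H)$ has an SCD in which every step $(b,h)\lessdot(b',h)$ is of one
of the following kinds:
\begin{enumerate}
\item[(i)] $h\in\{0,1,H-1,H\}$;
\item[(ii)] $h=2$, and both $b$ and $b'$ are on the lower edge;
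\item[(iii)] the step raises $\bar x$ to $\bar x+1$ within a sheet, and
$h\le\bar x+1$ or $H-h\le A-\bar x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D_0=D$, and let $D_1$ be $D$ without its lower edge. For $i=0,1$ put
$H_i=H-2i$ and
\[
S_i=\{(b,h)\in D_i\times[0,H_i]:\ h\le1\text{ or $b$ is on the upper edge}\}.
\]
Then $S(D,H)$ is the disjoint union of $S_0$ and the image of $S_1$ under the
reflection $(b,h)\mapsto(b^*,H-h)$. We decompose each $S_i$.

Call the elements of $S_i$ \emph{cells}, and give $(b,h)$ the \emph{time}
$\omega(b)-i+h$. A chain is symmetric when its first and last times add up to
$H_i$. A lane \emph{opens} at the time of $(b,0)$, where $b$ is its first point
in $D_i$. It \emph{closes} at the time of $(b',H_i)$, where $b'$ is its last
point. For lane $g$ these times are
\[
|g|+i-\tfrac{A+B}2\qquad\text{and}\qquad H_i-|g-2\eps_e|-i+\tfrac{A+B}2 .
\]
So it suffices to build chains that begin when some lane $g$ opens and end when
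lane $g+2\eps_e$ of the same sheet closes. Call a time a \emph{checkpoint} if it
has the parity of the $\eps_e$. We work forward in time, in three phases.

\emph{Early phase: the cells of sheet $e$ with $h\le1$ and time at most
$-\eps_e$.} We arrange that, at each checkpoint, the chain standing in a lane
began at the time that lane opened. To pass from a checkpoint $\tau$ to $\tau+2$,
apply Lemma~\ref{zigzag} with the largest $e_0\le K$ such that
$\tau+2\le-\eps_{e_0}$. Drop the first $2i$ points of each of its chains and
renumber. Then $z_0$ and $z_1$ are the first points of their lanes in $D_i$.
Define $k$ by $\omega(z_0)+k=\tau+i$.
\begin{itemize}
\item If $k\ge1$, the chains at $(z_k,0)$ and $(z_{k-1},1)$ each advance two
steps along $z$ in their own layer.
\item If $k=0$, the chain at $(z_0,0)$ advances to $(z_1,0),(z_2,0)$, and we
begin a new chain $(z_0,1),(z_1,1)$.
\item If $k=-1$, we begin a chain $(z_0,0),(z_0,1)$, and another at $(z_1,0)$ if
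$z_1$ exists.
\item If $k=-2$, we begin a chain at $(z_0,0)$.
\end{itemize}
This covers each cell of this phase at times $\tau+1$ and $\tau+2$ once. Every
old chain returns to its lane. Every new chain begins at the opening time of the
lane that it occupies at time $\tau+2$.

\emph{Middle phase.} Each chain standing in sheet $e$ at time $-\eps_e$ now raises
$\bar x$ exactly $2\eps_e$ times. It passes from lane $g$ to lane $g+2\eps_e$. Of
the cells with $h\le1$ and time in $[-\eps_e,\eps_e]$, this misses only those with
\[
h=1,\qquad \bar y=B,\qquad i\le\bar x<i+2\eps_e .
\]
These cells and the columns above them form a ladder with times from $1-\eps_e$
to $H_i-1+\eps_e$. We decompose it by Lemma~\ref{ladder}. Its steps in $\bar x$
occur where $h-1\le\bar x-i$ or $H_i-h\le2\eps_e-2-(\bar x-i)$. Since
$2\eps_e=A-B$ and $B\ge i$, they are of kind (iii). That kind is invariant under
the reflection.

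\emph{Late phase: the remaining cells.} These have time greater than $\eps_e$. To
pass from a checkpoint $\tau$ to $\tau+2$, take the largest $e_0\le K$ with
$\eps_{e_0}\le\tau$. Reversing Lemma~\ref{zigzag} gives chains
$z_0\gtrdot z_1\gtrdot\cdots$, with $z_0$ and $z_1$ on the upper edge. Define $k$
by $\omega(z_0)-k=\tau+i$.

If $k\ge1$, then $z_k$ and $z_{k+1}$ exist by Lemma~\ref{zigzag}. A point $b$ of
sheet $e$ with $\omega(b)\ge\eps_e+i$ lies in $D_i$ and is not below a ladder.
The same holds if $\omega(b)=\eps_e+i-1$ and $b$ is off the upper edge. Hence
chains stand at both $(z_k,0)$ and $(z_{k+1},1)$.
\begin{itemize}
\item If $k\ge2$, both chains advance two steps along $z$ in their own layer, and
so return to their lanes.
\item If $k=1$, we finish the two chains as
\begin{align*}
&(z_2,1),\ (z_1,1),\ (z_1,2),\ \dots,\ (z_1,H_i),\ (z_0,H_i),\\
&(z_1,0),\ (z_0,0),\ (z_0,1),\ \dots,\ (z_0,H_i-1).
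\end{align*}
The first ends when the lane of $z_2$ and $z_0$ closes. The second ends when the
lane of $z_1$ closes.
\item If $k\le0$, any unfinished chain standing over $z_0$ or $z_1$ goes straight
up its column to height $H_i$.
\end{itemize}
These rules cover the remaining cells once. Each chain ends at the closing time
of the lane in which it began this phase, so it is symmetric. The step
$(z_1,H_i)\lessdot(z_0,H_i)$ is of kind (i) if $i=0$, and its reflection is of
kind (ii) if $i=1$. All other steps in $D$, outside the ladders, are of kind (i).
\end{proof}

\section{Proof of the Theorem}

We decompose the regions of Table~\ref{regions} in turn.

\subsection*{Stage 1: The rim}

Fix $(d,e,f)$ and put $s=f+e+d$. The rim is given by $\min(h_\circ,x_\circ)<e$,
so we may assume that $e\ge1$.

We claim that raising $y$ is a move whenever $h,x\le y+e$. Indeed, it is a move
at some site $j$ of $c=[f,y]$, and $\eta_j(c,f+e)\ge y+e$ by
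Lemma~\ref{lift}(c). It therefore lifts to a move at site $j+2$ of
$b=[f+e,x;c]$. The pair inserted in $b$ has position at most $j$, so
\[
\eta_{j+2}(b,s)=\eta_j(c,s)+2d\ge y+e,
\]
and the move lifts once more. By reversal, raising $y$ is also a move whenever
$h^*,x^*\le y^*-1+e$.

Take a path in the $(h,x)$-plane given by Lemma~\ref{two} with $r<e$. Let $F_y$
be its copy with third coordinate $y$. After $t$ steps we have $h,x\le e+t$, and
$t$ steps before the end we have $h^*,x^*\le e+t$. So $F_0,\dots,F_{2f}$ is a
ladder. These ladders partition the rim.

\subsection*{Stage 2: The shells}

The set $Q_u$ is empty if $u>f$, so let $u\le f$ and $u<d$. Group the shells
$Q_u\setminus Q_{u+1}$ by the values of
\[
s=f+e+d\qquad\text{and}\qquad K=e+2u .
\]
Put $N=n-s$ and $W=(N-K)/2=f-u$. The conditions on $u$ become $K\le N$ and
$s-W\ge K+1$. They do not involve $e$, so every sheet with $e\le K$ contributes
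to the group.

Let $D$ be the trimmed set for $(N,K)$, which has $(\alpha,\beta)=(e+u,u)$. Put
$H=6s-2N-2K\ge6$. The map
\[
(b,h)\mapsto[s,K+h;b]
\]
is a bijection from $S(D,H)$ onto the union of the group, and it preserves
centered rank. Raising $h$ is a move. By Lemma~\ref{lift}, so are the three kinds
of step in Lemma~\ref{layers}:
\begin{enumerate}
\item[(i)] If $h\le1$, then $K+h\le s-W\le s-b_0$. The case $h\ge H-1$ follows by
reversal.
\item[(ii)] Here $b_0=b_0'=W$, so the move is at a site $j\ge1$. As $w(b)<s$, we
get $\eta_j(b,s)\ge s-W+1\ge K+2$.
\item[(iii)] If $h\le\bar x+1$, then $K+h\le x+u+1\le x+d$, and
Lemma~\ref{lift}(c) applies. The other case follows by reversal.
\end{enumerate}
Lemma~\ref{layers} therefore decomposes the shells.

\subsection*{Stage 3: The core}

By \eqref{core}, the core is the disjoint union of the sets
\[
G_W=\{a\text{ reduced}:\ w(a)\le s,\ \ W-1\le\max(a_0,a_6)\le W\},
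\]
where $W\ge0$ and $n=2s+W$. Put $\Delta=s-W=3s-n$. We may assume $\Delta\ge0$,
because a reduced vector has $n\le3w(a)$.

\emph{Coordinates.} Write
\begin{align*}
a_0&=W-\xi_1, & a_2&=W+\zeta_1-\xi_2, & a_4&=W+\zeta_2-\xi_3, &
a_6&=\zeta_3-\Delta,\\
a_1&=\Delta+\xi_1-\zeta_1, & a_3&=\Delta+\xi_2-\zeta_2, &
a_5&=\Delta+\xi_3-\zeta_3 .
\end{align*}
A move raises one $\xi_i$ or one $\zeta_i$. The conditions $w(a)\le s$ and
$a_0,a_6\le W$ say that $\xi$ and $\zeta$ lie in $L(3,s)$. If $\xi_i<W$ and
$\zeta_i>\Delta$ for some $i$, then $a_0,a_2,a_4,a_6$ are all positive. So this
does not occur for reduced $a$. Its absence also makes $a_1,a_3,a_5\ge0$
automatic.

With $t^+=\max(t,0)$, define
\begin{gather*}
Y_i=\min(\xi_i,W)+(\zeta_i-\Delta)^+,\\
o=\bigl((\xi_2-W)^+,\ (\xi_3-W)^+,\ \min(\zeta_1,\Delta),\ \min(\zeta_2,\Delta)\bigr).
\end{gather*}
Since $\xi_1\le W$ and $\zeta_3\ge\Delta$, the pair $(Y,o)$ determines $a$:
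\begin{align*}
\xi&=(\min(Y_i,W))_{i}+(0,o_1,o_2),&
\zeta&=((Y_i-W)^+)_{i}+(o_3,o_4,\Delta).
\end{align*}
In particular $\omega(a)=|Y|+|o|-3W-2\Delta$, and
\begin{align*}
a_0&=(W-Y_1)^+, & a_2&=(Y_1-W)^++(W-Y_2)^++o_3-o_1,\\
a_6&=(Y_3-W)^+, & a_4&=(Y_2-W)^++(W-Y_3)^++o_4-o_2 .
\end{align*}
Put $P=2W$. Then $G_W$ corresponds to the pairs $(Y,o)$ such that:
\begin{itemize}
\item $Y\in L(3,P)$, with $Y_1\le1$ or $Y_3\ge P-1$;
\item $o$ lies in
$O=\{0\le o_1\le o_2\le o_4\le\Delta,\ \ o_1\le o_3\le o_4\}$;
\item $o_1=0$ if $Y_2<W$, and $o_2=0$ if $Y_3<W$;
\item $o_3=\Delta$ if $Y_1>W$, and $o_4=\Delta$ if $Y_2>W$;
\item $a_2a_4=0$ if $Y_1<W<Y_3$.
\end{itemize}
Between two such pairs, raising one coordinate by one is a move.

\emph{Chains for $Y$.} For $W\ge1$, the allowed $Y$ split into the following
symmetric chains. Each arrow raises a single coordinate, $r$ ranges over
$1\le r<W$, and $t=P-r$.
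\begin{equation}\label{chains}
\begin{aligned}
&(0,0,0)\to(0,0,P)\to(0,P,P)\to(P,P,P);\\[2pt]
&(0,r,r)\to(0,r,t)\to(0,t,t)\to(1,t,t)\\
&\qquad\to(1,t,P-1)\to(t,t,P-1)\to(t,t,P);\\[2pt]
&(1,r,r)\to(1,r,P-1)\to(r,r,P-1)\to(r,r,P)\\
&\qquad\to(r,t,P)\to(t-1,t,P);\\[2pt]
&(0,W,W)\to(1,W,W)\to(1,W,P-1)\\
&\qquad\to(W,W,P-1)\to(W,W,P).
\end{aligned}
\end{equation}
Indeed, the face $Y_1=0$ is covered by hooks, and so is the rest of the face
$Y_3=P$. What remains is covered by the paths
$(1,j,j)\to(1,j,P-1)\to(j,j,P-1)$ for $1\le j\le P-1$. Call the last chain in
\eqref{chains} \emph{central}. If $W=0$, the single point $Y=0$ is the central
chain.

\emph{The noncentral chains.} Along a noncentral chain, each of $Y_3,Y_2,Y_1$
equals $W$ at exactly one element, and these three elements are distinct.
Table~\ref{lifts} lists all allowed $o$ over each element, each exactly once.

\begin{table}[H]
\centering
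\begin{tabular}{ll}
\toprule
Location of $Y$ & Values of $o$, with $0\le p\le q\le\Delta$\\
\midrule
$Y_3<W$ & $(0,0,p,q)$\\
$Y_2<W=Y_3$ & $(0,0,p,q)\to(0,q,p,q)$\\
$Y_2<W<Y_3$ & $(0,q,p,q)$\\
$Y_1<W=Y_2<Y_3$ & $(0,q,p,q)\to(p,q,p,q)\to(p,q,p,\Delta)$\\
$Y_1<W<Y_2$ & $(p,q,p,\Delta)$\\
$Y_1=W<Y_2$ & $(p,q,p,\Delta)\to(p,q,\Delta,\Delta)$\\
$W<Y_1$ & $(p,q,\Delta,\Delta)$\\
\bottomrule
\end{tabular}
\caption{The lifts of a noncentral chain.}\label{lifts}
\end{table}

For fixed $(p,q)$, reading down the table gives a saturated chain $F_{p,q}$. It
has $2\Delta$ more steps than the chain of $Y$. Compare two neighbouring lifts
after equally many steps.
\begin{itemize}
\item $F_{p,q+1}$ covers $F_{p,q}$ for at least the first $q$ steps, where they
differ only in $o_4$. It also does so for at least the last $2\Delta-p-q-1$
steps, where they differ only in $o_2$.
\item $F_{p+1,q}$ covers $F_{p,q}$ for at least the first $p+q$ steps, where they
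differ only in $o_3$. It also does so for at least the last $\Delta-p-1$ steps,
where they differ only in $o_1$.
\end{itemize}
Split the pairs $(p,q)$ into the hooks
$(\rho,\rho)\to(\rho,\Delta-\rho)\to(\Delta-\rho,\Delta-\rho)$. On such a hook put
$\ell=p+q-2\rho$ and $C=2\Delta-4\rho$. On its first arm, $\ell\le q$ and
$C-\ell\le2\Delta-p-q$. On its second arm, $\ell\le p+q$ and $C-\ell\le\Delta-p$.
So the lifts over each hook form a ladder, and Lemma~\ref{ladder} decomposes it.

\emph{The central chain.} Number its elements $h=0,\dots,2W$. Every $o\in O$ is
allowed if $h\le1$ or $h\ge2W-1$. For the other $h$, the condition is $o_1=o_3$
or $o_2=o_4$. The map
\[
o\mapsto b=(\Delta-o_3,\ o_3-o_1,\ \Delta+o_1-o_4,\ o_4-o_2,\ o_2)
\]
identifies $O$ with the vectors of sum $2\Delta$ and spread at most $\Delta$. It
turns the condition into $b_1b_3=0$. Subtracting multiples $(t,0,t,0,t)$ splits
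$O$ into translates of the full sets $D$ with $N=2\Delta-3t\ge0$ and
$K=\min(t,N)$.

If $W\le1$, the elements over the central chain form the product of $O$ and a
chain. This has an SCD because every sheet has one.

Let $W\ge2$. The formula for heights gives $[f,y]+(0,1,0)=[f+1,y+1]$ and
\[
[s',x;c]+(0,1,0,1,0)=[s'+1,\ x+1;\ c+(0,1,0)].
\]
Hence the points of a full set $D$ with $b_1b_3\ne0$ are exactly its interior
points. The elements over the central chain thus form a disjoint union of posets
$S(D,2W)$, and Lemma~\ref{layers} decomposes them.

The rim, the shells and the core have now been partitioned into saturated
symmetric chains. Their translates by multiples of $(1,0,1,0,1,0,1)$ partition
$L(6,n)$, which proves Theorem~\ref{main}. \qed

\end{document}
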